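\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\We}{\mathcal{W}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\kB}[2]{\langle #1\mid #2\rangle}
\newcommand{\Proof}{\noindent{\bf Proof: }}
\newcommand{\End}{\hfill$\square$\medskip}
\newcommand{\Head}[1]{\medskip\noindent{\bf #1:}}
\newtheorem{Theorem}{Theorem}[section]
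\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}

\begin{document}
\title{The regular functions of a Kac-Moody group and its presentation over an arbitrary ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We prove a presentation theorem for the minimal Kac-Moody group as a group ind-scheme, for every generalized
Cartan matrix and over every commutative ring. Among ind-affine group ind-schemes it is defined by the torus
relations, the relations of rank one, and the commutation of the root groups of $\al_i$ and $-\al_j$ for
$i\neq j$. No Serre, braid or Steinberg commutator relations are needed beyond these.

It follows that every weakly regular function on a Kac-Moody group is regular. This answers a question of Kac
and Peterson from 1983. We also answer their question on factoriality: the regular functions have unique
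factorization into locally finite products of primes, and form a unique factorization domain only in finite type.

Over every ring, the representations of the group ind-scheme are exactly the integrable modules.
\end{abstract}

\section*{Introduction}
Let $G$ be the minimal Kac-Moody group of a symmetrizable generalized Cartan matrix over a field $\F$ of
characteristic $0$. In \cite{KP}, V. Kac and D. Peterson introduced three algebras of functions on $G$,
\[ \F[G]_{s.r.}\;\subseteq\;\F[G]_{r}\;\subseteq\;\F[G]_{w.r.}\;. \]
The strongly regular functions are spanned by the matrix coefficients of the integrable highest weight modules.
C. Mokler \cite{M1} solved one of the problems of \cite{KP} by determining their $\F$-valued points. His answer
shows how far this algebra is from being a coordinate ring of $G$. The points form finitely many orbits of a
product of two formal Kac-Moody groups, and $G$ is only the stabilizer of a point of the biggest orbit.

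The geometry of $G$ itself is carried by the other two algebras. A function is {\it weakly regular} if it is
polynomial on every finite product of real root groups. This notion uses only the generators of $G$, and it is
the one satisfied by matrix coefficients of arbitrary integrable modules. A function is {\it regular} if it
extends to a certain vector space containing $G$, polynomially on every finite dimensional subspace. This notion
belongs to the structure of $G$ as an ind-variety. Kac and Peterson asked:

\smallskip\noindent
1) Is every weakly regular function regular?\\
2) Are $\F[G]_r$ and $\F[G]_{w.r.}$ unique factorization domains?
\smallskip

The first question asks whether the algebraic geometry of $G$ is determined by its generators and relations. The
same problem arises over rings. J. Tits \cite{Ti} defined a group functor $\fG$ by a presentation of Steinberg
type, and characterized its values on fields. On general rings $\fG$ is not the right object, since in finite type
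it differs from the Chevalley-Demazure group scheme.

We solve these problems together. For a ring $R$ let $\Gamma(R)$ be the group generated by the torus $T(R)$ and
by symbols $x_i(a)$, $y_i(a)$, where $i\in I$ and $a\in R$, with the relations
\[
\begin{array}{ll}
\mbox{(R1)} & x_i(a)x_i(b)=x_i(a+b),\qquad y_i(a)y_i(b)=y_i(a+b),\\[0.5ex]
\mbox{(R2)} & t\,x_i(a)=x_i(\al_i(t)a)\,t,\qquad t\,y_i(a)=y_i(\al_i(t)^{-1}a)\,t,\\[0.5ex]
\mbox{(R3)} & y_i(a)x_j(b)=x_j(b)y_i(a)\quad\mbox{ if } i\neq j,\\[0.5ex]
\mbox{(R4)} & y_i(a)x_i(b)=x_i(b/\delta)\,y_i(a\delta)\,h_i(\delta)^{-1}
              \quad\mbox{ if } a,\ b,\ \delta:=1+ab \mbox{ are units.}
\end{array}
\]
Our main result is Theorem \ref{Main}. It gives, for every root datum of every generalized Cartan matrix, an
ind-affine group ind-scheme $\bG$ over $\Z$ and homomorphisms $\Gamma\to\fG\to\bG$, the second one bijective on
fields, with the following property. For every ring $k$ and every ind-affine ind-scheme $\cY$ over $k$,
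\[ \Mor(\bG_k,\cY)\;=\;\Mor(\fG_k,\cY)\;=\;\Mor(\Gamma_k,\cY)\;. \]
Thus Tits' functor determines $\bG$ uniquely, and (R1)--(R4) is a presentation of $\bG_k$ among ind-affine group
ind-schemes. This is not a statement about abstract groups: for a finite field $K$ the group $\Gamma(K)$ of
$\SL_3$ is infinite. The missing relations are forced by geometry.

We draw the following consequences:

\smallskip\noindent
$\bullet$ $\F[G]_{w.r.}=\F[G]_r$ (Theorem \ref{WR}).\\
$\bullet$ Every nonzero regular function is, uniquely, a locally finite product of primes. In infinite type
infinite products occur, so the answer to 2) is negative (Theorem \ref{Fact}).\\
$\bullet$ Over every ring, the representations of $\bG_k$ are the integrable modules. All relations of the
integral form of the enveloping algebra follow, on such modules, from those of rank one and the commutation of
$E_i^{(r)}$ with $F_j^{(s)}$ (Theorem \ref{Int}).\\
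$\bullet$ Isogenies of root data lift to the group ind-schemes (Corollary \ref{Iso}).
\smallskip

The proof exhausts $\bG$ by affine schemes $G_{u,v}$, the closures of the double Bruhat cells. Each has a
resolution built from two Bott-Samelson schemes. Every shuffle of the two underlying words gives a chart of the
resolution, which is a product of root groups, and the transition maps use only (R2)--(R4). We show that the charts
cover the resolution up to codimension two. A function on $\Gamma$ therefore extends to the resolution, and it
descends to $G_{u,v}$ by O. Mathieu's theorem on Schubert schemes.

\medskip
We now describe the relation to earlier work.

Mathieu \cite{Ma1}, \cite{Ma2} constructed the formal Kac-Moody group over $\Z$. S. Kumar \cite{Ku} treats the
minimal group as a complex ind-variety. A. Bouthier and E. Vasserot \cite{BV} constructed a minimal group
ind-scheme over $\Z$ inside Mathieu's group and proved its ind-normality. So the existence of an integral model
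is known, and the new statement is the universal property. We construct the model we need directly.
Presentations of the abstract groups over valuation rings, for $2$-spherical resp. $3$-spherical matrices, are
studied in \cite{MM}, \cite{Co}. Weakly regular functions on groups generated by one-parameter subgroups are
studied in \cite{BP}, \cite{M2}.

In finite type, R. Steinberg \cite{St} used the relation (R3) to prove the isogeny theorem for reductive groups
over algebraically closed fields. The correspondence with integrable modules is also known in finite type,
compare \cite{J}, \cite{Lu2}. In characteristic $0$ it is classical that integrability implies the Serre relations.

The relations (R1)--(R4) are among those of G. Lusztig's totally positive monoid \cite{Lu1}. For double
Bott-Samelson varieties see \cite{Mo}, \cite{SW}. The idea of computing a coordinate ring from charts which cover
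up to codimension two comes from the theory of cluster algebras \cite{BFZ}. It has been applied to open double
Bruhat and Bott-Samelson cells of symmetrizable Kac-Moody groups in \cite{W}, \cite{SW}, and to finite dimensional
simple groups in \cite{QY}. The limit argument at the end of the last section is modelled on \cite{CE}.

\tableofcontents

\section{Preliminaries}
This section fixes the notation and states the results taken from the literature. Rings are commutative with $1$.
Throughout, $k$ is an arbitrary ring, $K$ is a field, and $\F$ is a field of characteristic $0$. Schemes and
ind-schemes are regarded as functors on rings. A subscript $k$ denotes the restriction to $k$-algebras.

\Head{Root data}
Let $A=(a_{ij})_{i,j\in I}$, $I=\{1,\ldots,n\}$, be a generalized Cartan matrix, not necessarily symmetrizable.
Let $\We$ be its Weyl group, with the Bruhat order. A {\it root datum} consists of dual lattices $H$, $P$ and
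elements $h_i\in H$, $\al_i\in P$ with $\al_j(h_i)=a_{ij}$. Let $T$ be the split torus with character lattice $P$.
We regard $h_i$ as a cocharacter of $T$.

The {\it derived datum} is the one in which the $h_i$ form a basis of $H$. For this datum let
$\La_1,\ldots,\La_n$ be the dual basis of $P$, let $P^+$ be the monoid they generate, and put $\rho:=\sum\La_i$.

\Head{Tits' functor}
Let $\fG$ be the group functor defined by generators and relations in \cite{Ti}, Section 3.6; see also
\cite{Mar}, Chapter 7. The group $\fG(R)$ is generated by $T(R)$ and the root groups of $\pm\al_i$. We parametrize
these by $x_i(a)$, $y_i(a)$, corresponding to the upper and the lower unipotent matrix of $\SL_2$ with entry $a$.
Then (R1)--(R3) hold. Put $n_i:=x_i(1)y_i(-1)x_i(1)$. For a unit $a$, one of Tits' relations reads
\begin{equation}\label{ni}
   y_i(a)\;=\;x_i(a^{-1})\,n_i\,h_i(-a)\,x_i(a^{-1})\;.
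\end{equation}
It turns both sides of (R4) into $x_i(a^{-1})n_ih_i(-a)x_i(a^{-1}+b)$. Hence there is a homomorphism
$\Gamma\to\fG$, surjective on every ring. Let $\omega$ be the involution of $\fG$ which interchanges $x_i(a)$ and
$y_i(-a)$ and inverts $T$.

The group $\fG(K)$ is the minimal Kac-Moody group over $K$. Its Borel subgroups satisfy $B^+\cap B^-=T(K)$, and
there is the Birkhoff decomposition $\fG(K)=\bigcup_{w\in\We}B^-wB^+$. For the derived datum, $\fG(\F)$ is the
group of \cite{PK}, \cite{KP}.

\medskip\noindent
From here to the end of Section \ref{Charts} we use the derived datum.

\Head{Highest weight modules}
Let $\g$ be the derived Kac-Moody algebra over $\Q$, defined by the Chevalley and Serre relations in $e_i,f_i,h_i$.
For $\La\in P^+$ let $L(\La)$ be the maximal integrable module with highest weight $\La$ and highest weight vector
$v_\La$. It is irreducible if $A$ is symmetrizable. Let $V(\La)\subseteq L(\La)$ be the lattice generated from
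$v_\La$ by the divided powers of the $f_i$. Then $\fG(R)$ acts on $V(\La)\otimes R$. Write $v_i:=v_{\La_i}$.

Let $L^-(\La)$, $V^-(\La)$ be the same spaces with the action twisted by $\omega$. The symmetric contravariant
form with $\kB{v_\La}{v_\La}=1$ is a $\fG$-invariant pairing $V(\La)\times V^-(\La)\to\Z$.

\Head{Schubert schemes}
The following results are due to Mathieu \cite{Ma1}, \cite{Ma2}. For characteristic $0$ see also \cite{Ku},
Chapters 7 and 8. For the action of $\fG$, through Mathieu's group, see \cite{Mar}, Chapter 8.

\smallskip\noindent
(S1) There are flat projective $\Z$-schemes $X_w$, $w\in\We$, whose geometric fibres are integral and normal, of
dimension the length of $w$. For $v\leq w$ the scheme $X_v$ is closed in $X_w$. The functor $\fG$ acts on
$X:=\bigcup X_w$. The base point $o$ is fixed by $T$ and by the $x_i$, and $X(K)=\fG(K)/B^+$.

\smallskip\noindent
(S2) For $\La\in P^+$ there is an equivariant morphism $\ell_\La$ from $X$ to the space of lines in $V(\La)$, with
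$\ell_\La(o)=\Z v_\La$. Let $\cL_\La$ be the dual of the corresponding line bundle. Then
$\cL_\La\otimes\cL_{\La'}=\cL_{\La+\La'}$ equivariantly, and $\cL_\rho$ is ample on every $X_w$. Over $\Q$, the
morphism $\ell_\rho$ is a closed immersion on $X_w$, and $L(\La)^*\to H^0(X_{w,\Q},\cL_\La)$ is surjective.
Write $\ell_i:=\ell_{\La_i}$.

\smallskip\noindent
(S3) Through every point of $X$ passes a projective line of type $i$, the {\it $i$-line}. These lines are permuted
by $\fG$, and $\ell_j$ is constant on them for $j\neq i$. The $i$-line through $o$ is the Schubert scheme of the
$i$-th simple reflection. Its point $[a_0:a_1]$ is mapped by $\ell_i$ to the line through $a_0v_i+a_1f_iv_i$, and
$y_i(a)o=[1:a]$.

\smallskip\noindent
(S4) For a word $\bi=(i_1,\ldots,i_r)$, the Bott-Samelson scheme $Z_\bi$ parametrizes the {\it galleries}
$c_0=o,c_1,\ldots,c_r$, where $c_p$ lies on the $i_p$-line through $c_{p-1}$. It is an iterated $\Pj^1$-bundle
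over $\Z$. Let $w$ be the Demazure product of $\bi$. The end point map $\pi_\bi:Z_\bi\to X_w$ satisfies
$R\pi_{\bi*}\cO=\cO$.

\smallskip
The last assertion is often stated for reduced words only. The general case follows by induction. Let $w'$ be the
Demazure product of $(i_2,\ldots,i_r)$, and factor $\pi_\bi$ through the $X_{w'}$-bundle over the $i_1$-line. If
$w>w'$, the reduced case applies to the map from this bundle to $X_w$. If $w=w'$, this map is a $\Pj^1$-bundle.

\section{An algebraic geometric setting}
An {\it ind-affine ind-scheme} is a filtered union of affine schemes along closed immersions. Call a functor $\cY$
on $k$-algebras {\it admissible} if it is an ind-affine ind-scheme, or if it has the form
$\underline{M}:R\mapsto M\otimes_kR$ for a $k$-module $M$. Admissible functors are Zariski sheaves, and they
remain admissible after base change.

Let $D$ be a separated $\Z$-scheme of finite type. Then
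\begin{equation}\label{mor}
\begin{array}{rcl}
 \Mor(D_k,\underline{M})&=&H^0(D,\cO\otimes_\Z M)\;,\\[0.5ex]
 \Mor(D_k,\mathrm{Spec}\,S)&=&\mathrm{Hom}_{k\mbox{-}alg}(S,\,H^0(D,\cO\otimes_\Z k))\;.
\end{array}
\end{equation}
A morphism from $D_k$ to an ind-affine ind-scheme factors through one of its affine members. So it suffices to
prove the next proposition for the groups $H^0(\,\cdot\,,\cO\otimes M)$, with $M$ an abelian group.

\begin{Prop}\label{Ext}
Let $D$ be a smooth separated $\Z$-scheme of finite type with irreducible geometric fibres. Let $D'\subseteq D$ be
open, and let $\cY$ be admissible.\\
1) If $D'$ meets every fibre, then $\Mor(D_k,\cY)\to\Mor(D'_k,\cY)$ is injective.\\
2) If $D\setminus D'$ has codimension at least $2$ in every fibre, this map is bijective.\\
3) Let $Y$ be an affine flat $\Z$-scheme of finite type, and let $\pi:D\to Y$ be proper with $R\pi_*\cO=\cO$. Then
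$\Mor(Y_k,\cY)\to\Mor(D_k,\cY)$ is bijective.
\end{Prop}
\Proof
Global sections commute with filtered colimits and direct sums. We may therefore assume $M=\Z/m\Z$ with $m\geq0$.
The scheme $D_{\Z/m\Z}$ is Cohen-Macaulay. The complement of $D'$ in it has codimension at least $1$ in case 1),
and at least $2$ in case 2). This gives both assertions. In 3) we have $H^0(D,\cO)=\Z[Y]$ and $H^1(D,\cO)=0$. As
$D$ is flat, $H^0(D,\cO/m)=\Z[Y]/m$.
\End

Call a morphism $N\to N'$ of functors on rings an {\it affine equivalence} if
$\Mor(N'_k,\cY)\to\Mor(N_k,\cY)$ is bijective for every $k$ and every admissible $\cY$.

\begin{Prop}\label{Prod}
A finite product of affine equivalences is an affine equivalence.
\end{Prop}
\Proof
It suffices to treat $N\times N''\to N'\times N''$. A morphism $N_k\times N''_k\to\cY$ is the same as a family of
morphisms $N_R\to\cY_R$, indexed by the $k$-algebras $R$ and the points of $N''(R)$, and natural in $R$. Every
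member extends uniquely to $N'_R$. By uniqueness the extensions are natural in $R$.
\End

\section{The schemes $G_{u,v}$}
Let $X^-$ be a second copy of $X$, with the action of $\fG$ twisted by $\omega$. Denote its base point, Schubert
schemes and Bott-Samelson schemes by $o^-$, $X_v^-$, $Z_\bj^-$. The point $o^-$ is fixed by $T$ and by the $y_i$.

The pairing of $V(\La_i)$ with $V^-(\La_i)$ defines an invariant section $\Delta_i$ of
$\cL_{\La_i}\boxtimes\cL_{\La_i}$ on $X\times X^-$. Call $c\in X(R)$ and $c'\in X^-(R)$ {\it opposite} if all
$\Delta_i(c,c')$ are invertible. Let $\Omega\subseteq X\times X^-$ be the open subfunctor of opposite pairs. On
the product of the $i$-lines through $o$ and $o^-$ we have, by (S3),
\begin{equation}\label{Delta}
 \Delta_i([a_0:a_1],[b_0:b_1])=a_0b_0+a_1b_1\;,\qquad \Delta_j=1\quad(j\neq i)\;.
\end{equation}
Here $y_i(a)o=[1:a]$ and $x_i(b)o^-=[1:-b]$.

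Let $\bG(R)$ be the set of triples $(c,c',\xi)$, where $(c,c')\in\Omega(R)$ and $\xi=(\xi_i)_{i\in I}$ is a family
of generators of the lines $\ell_i(c)$. There are unique generators $\xi'_i$ of $\ell_i(c')$ with
$\kB{\xi_i}{\xi_i'}=1$. Let $t\in T$ act from the right by multiplying $\xi_i$ by $\La_i(t)$. This makes $\bG$ a
$T$-torsor over $\Omega$. Let $G_{u,v}$ be its part over $\Omega_{u,v}:=\Omega\cap(X_u\times X_v^-)$. Define
\[ \iota:\;\Gamma\to\fG\to\bG\;,\qquad g\mapsto(go,\,go^-,\,(gv_i)_{i\in I})\;. \]
This map commutes with the right action of $T$. For the moment $\bG$ has no group structure.

\begin{Prop}\label{Guv}
1) The scheme $G_{u,v}$ is affine, flat and of finite type over $\Z$, with integral normal geometric fibres. In
particular $\bG$ is an ind-affine ind-scheme.\\
2) For every field $K$ the map $\fG(K)\to\bG(K)$ is bijective.\\
3) The algebra $\Q[G_{u,v}]$ is spanned by restrictions of functions on $\bG_\Q$ whose pullbacks to $\Gamma_\Q$
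are matrix coefficients of modules $L(\La)\otimes L^-(\La')$.
\end{Prop}
\Proof
1) The scheme $\Omega_{u,v}$ is the non-vanishing locus of the section $\Delta:=\prod\Delta_i$ of an ample line
bundle on a projective scheme. So it is affine. It contains $(o,o^-)$, and the rest follows from (S1).

2) By the Birkhoff decomposition, every pair in $X(K)\times X^-(K)$ is conjugate to some $(wo,o^-)$. This pair is
opposite only if $w$ fixes all lines $Kv_i$, that is, if $w=1$. Hence $\Omega(K)$ is a single orbit, with
stabilizer $B^+\cap B^-=T(K)$.

3) The algebra $\Q[G_{u,v}]$ is the direct sum of the spaces of sections of $\cL_\mu\boxtimes\cO$ over
$\Omega_{u,v,\Q}$, where $\mu\in P$. For large $m$, the product of such a section with $\Delta^m$ extends to a
section of $\cL_{\mu+m\rho}\boxtimes\cL_{m\rho}$ on $(X_u\times X_v^-)_\Q$, and $\mu+m\rho\in P^+$. By (S2) the
extension comes from a linear form $\phi$ on $L(\mu+m\rho)\otimes L^-(m\rho)$. Now $\phi$ defines a section on all
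of $(X\times X^-)_\Q$. Evaluating it on $(\xi,\xi')$ gives a function on $\bG_\Q$. It extends the given one,
because $\Delta$ evaluates to $1$. Its value at $\iota(g)$ is $\phi(gv_{\mu+m\rho}\otimes gv_{m\rho})$.
\End

\section{The charts of a double Bott-Samelson scheme}\label{Charts}
Fix words $\bi=(i_1,\ldots,i_r)$ and $\bj=(j_1,\ldots,j_s)$, not necessarily reduced, with Demazure products $u$
and $v$. Put
\[ D\;:=\;(Z_\bi\times Z^-_\bj)\times_{X_u\times X_v^-}G_{u,v}\;. \]
A point of $D$ consists of galleries $c_0,\ldots,c_r$ in $X$ and $c'_0,\ldots,c_s'$ in $X^-$ with opposite end
points, together with generators $\xi_i$ of the lines $\ell_i(c_r)$. The scheme $D$ is smooth, separated and of
finite type over $\Z$, with irreducible geometric fibres. The projection $\pi:D\to G_{u,v}$ is proper. By (S4),
the K\"unneth formula and flat base change,
\begin{equation}\label{rat}
   R\pi_*\cO_D\;=\;\cO_{G_{u,v}}\;.
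\end{equation}

A {\it shuffle} of $(\bi,\bj)$ is a sequence $\sigma=(z_1,\ldots,z_{r+s})$ obtained by interleaving
$y_{i_1},\ldots,y_{i_r}$ with $x_{j_1},\ldots,x_{j_s}$. Its {\it path} runs from $(0,0)$ to $(r,s)$. It consists
of the pairs $(p,q)$ for which some initial segment of $\sigma$ has $p$ letters $y$ and $q$ letters $x$. Put
$C_\sigma:=\A^{r+s}\times T$, and define
\[ \gamma_\sigma:\;C_\sigma\to\Gamma\;,\qquad (a_1,\ldots,a_{r+s},t)\mapsto z_1(a_1)\cdots z_{r+s}(a_{r+s})\,t\;. \]
We lift $\iota\gamma_\sigma$ to a morphism $\tilde\gamma_\sigma:C_\sigma\to D$. If $(p,q)$ lies on the path, and
$g$ is the product of the first $p+q$ factors, put $c_p:=go$ and $c'_q:=go^-$. This is well defined because the
$x_j$ fix $o$ and the $y_i$ fix $o^-$.

Let $D_\sigma\subseteq D$ be the open subscheme on which $c_p$ and $c'_q$ are opposite for all $(p,q)$ on the path
of $\sigma$.

\begin{Prop}\label{Chart}
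The morphism $\tilde\gamma_\sigma$ is an isomorphism of $C_\sigma$ onto $D_\sigma$.
\end{Prop}
\Proof
It clearly maps to $D_\sigma$. We recover the coordinates of an $R$-point of $D_\sigma$ one at a time. Suppose the
first $p+q$ factors are known, with product $g$, so that $(c_p,c'_q)=(go,go^-)$. If the next letter is $y_i$, then
$g^{-1}c_{p+1}$ lies on the $i$-line through $o$ and is opposite to $o^-$. By (\ref{Delta}) it equals $y_i(a)o$
for a unique $a\in R$. A letter $x_j$ is treated in the same way. After the last step, $\xi$ and $(gv_i)_i$ differ
by a unique element of $T(R)$.
\End

Let $D^\circ\subseteq\bigcap_\sigma D_\sigma$ be the open subscheme on which all coordinates $a_m$ of all charts
are invertible. It meets every fibre of $D$, since these are irreducible.

\begin{Prop}\label{Trans}
The morphism $\gamma_\sigma\circ\tilde\gamma_\sigma^{-1}:D^\circ\to\Gamma$ does not depend on $\sigma$.
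\end{Prop}
\Proof
It suffices to compare $\sigma$ with a shuffle $\tau$ obtained by replacing two adjacent letters $y_i,x_j$ by
$x_j,y_i$. Let $z\in D^\circ(R)$. Write its product in the chart $\sigma$ as $g\,y_i(a)x_j(b)\cdots$, so that for
some $(p,q)$
\[ (c_{p-1},c'_{q-1})=g\,(o,o^-)\;,\qquad (c_p,c'_q)=g\,y_i(a)x_j(b)\,(o,o^-)\;. \]
Since $z\in D_\tau(R)$, the points $c_{p-1}$ and $c'_q$ are opposite. If $i=j$, this says by (\ref{Delta}) that
$1+ab$ is a unit. The elements $a$, $b$ are units by the definition of $D^\circ$.

So we may apply (R3) or (R4), and then move the new torus factor to the right end by (R2). This gives a point
$z'\in C_\tau(R)$ with the same product in $\Gamma(R)$. The partial products in front of the two letters are
unchanged. Those containing both letters are changed by a right factor in $T(R)$, which fixes $o$ and $o^-$.
These partial products determine both galleries, and the full product determines $\xi$. Hence
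$\tilde\gamma_\tau(z')=z$.
\End

The next theorem is the key step.

\begin{Theorem}\label{Codim}
Suppose that every element of $I$ occurs both in $\bi$ and in $\bj$. Then the complement of
$\bigcup_\sigma D_\sigma$ has codimension at least $2$ in every fibre of $D$.
\end{Theorem}
\Proof
Let $K$ be algebraically closed and put $Z:=(Z_\bi\times Z_\bj^-)_K$. Let $N_{p,q}\subseteq Z$ be the closed set
on which $c_p$ and $c'_q$ are not opposite. It is a proper subset, as it does not contain the pair of constant
galleries. The variety $D_K$ is a torsor over $Z\setminus N_{r,s}$. So it suffices to prove the following. Every
prime divisor $E\not\subseteq N_{r,s}$ of $Z$ contains a point at which $c_p$, $c'_q$ are opposite along some path.

This is clear if $E$ lies in no $N_{p,q}$. Otherwise choose $(p,q)$ with $E\subseteq N_{p,q}$, minimal for the
product order. Then $(p,q)\neq(0,0)$.

\smallskip\noindent
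a) {\it The divisor $E$ is a union of fibres of the map which truncates the galleries after $c_p$ and $c'_q$.}
This map is an iterated $\Pj^1$-bundle, and $N_{p,q}$ is a union of its fibres. The preimage of the image of $E$
is therefore an irreducible closed set between $E$ and $N_{p,q}$. So it equals $E$.

\smallskip\noindent
b) Since $E$ is irreducible, there is an $i$ such that $\Delta_i(c_p,c'_q)$ vanishes on $E$. If $p>0$, then
$i_p=i$. Otherwise $\ell_i(c_{p-1})=\ell_i(c_p)$ by (S3), and so $E\subseteq N_{p-1,q}$, against minimality. In the
same way $j_q=i$ if $q>0$. We claim that
\[ \big(\,p>0\mbox{ and }i\in\{j_{q+1},\ldots,j_s\}\,\big)\quad\mbox{ or }\quad
   \big(\,q>0\mbox{ and }i\in\{i_{p+1},\ldots,i_r\}\,\big)\;. \]
If $q=0$ or $p=0$, this is the hypothesis on the words. If $p,q>0$ and the claim fails, then
$\ell_i(c_r)=\ell_i(c_p)$ and $\ell_i(c'_s)=\ell_i(c'_q)$. This gives $E\subseteq N_{r,s}$, a contradiction.

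\smallskip\noindent
c) By the symmetry between $X$ and $X^-$, we may assume that $p>0$ and $j_m=i$ for some $m>q$. By minimality there
is a $K$-point of $E$ outside all $N_{p',q'}$ with $(p',q')<(p,q)$. Keep its entries $c_0,\ldots,c_p$ and
$c'_0,\ldots,c'_q$. By a), the remaining entries can be chosen freely without leaving $E$.

Write $(c_{p-1},c'_q)=(go,go^-)$ with $g\in\fG(K)$. The point $c_p$ lies on the $i$-line through $c_{p-1}$ and is
not opposite to $c'_q$. By (\ref{Delta}) it equals $g[0:1]$. Again by (\ref{Delta}), the point $d:=g\,x_i(1)o^-$
of the $i$-line through $c'_q$ is opposite to both $c_{p-1}$ and $c_p$. Continue the galleries by
\[ c_p=c_{p+1}=\cdots=c_r\;,\qquad c'_q=\cdots=c'_{m-1}\;,\qquad c'_m=\cdots=c'_s=d\;. \]
Take any path from $(0,0)$ to $(p-1,q)$, go on straight to $(p-1,s)$, and from there straight to $(r,s)$. On the
first part the pairs are opposite by the choice of the point. The other pairs are $(c_{p-1},c'_q)$, $(c_{p-1},d)$
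and $(c_p,d)$, and these are opposite too.
\End

\section{The presentation of the Kac-Moody group ind-scheme}
We return to an arbitrary root datum.

\begin{Theorem}\label{Main}
There exist an ind-affine group ind-scheme $\bG$ over $\Z$ and a homomorphism $\fG\to\bG$ with the following
properties.\\
1) $\bG$ is a union of closed affine subschemes $G_{u,v}$, flat and of finite type over $\Z$, with integral normal
geometric fibres. For every field $K$ the map $\fG(K)\to\bG(K)$ is bijective.\\
2) For every ring $k$ and every admissible functor $\cY$ over $k$, the maps
\[ \Mor(\bG_k,\cY)\;\to\;\Mor(\fG_k,\cY)\;\to\;\Mor(\Gamma_k,\cY) \]
are bijective. This determines $\bG$ up to a unique isomorphism.\\
3) Let $\mathbf{H}$ be an ind-affine group ind-scheme over $k$. The homomorphisms $\bG_k\to\mathbf{H}$ correspond
bijectively to the families of homomorphisms $T_k\to\mathbf{H}$ and $x_i,y_i:\mathbb{G}_{a,k}\to\mathbf{H}$ which
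satisfy {\rm (R2), (R3), (R4)}.
\end{Theorem}
\Proof
a) Take the derived datum, with $\bG$ and $\iota$ as above. Part 1) is Proposition \ref{Guv}. We show that $\iota$
is an affine equivalence. Let $f:\Gamma_k\to\cY$ be a morphism.

Let $\bi$, $\bj$ be words which both contain every letter. By Proposition \ref{Chart} we have morphisms
$f\gamma_\sigma\tilde\gamma_\sigma^{-1}:D_{\sigma,k}\to\cY$. They agree on $D^\circ_k$ by Proposition \ref{Trans},
hence on all overlaps by Proposition \ref{Ext}, 1). So they glue. The glued morphism extends to $D_k$ by Theorem
\ref{Codim} and Proposition \ref{Ext}, 2). By (\ref{rat}) and Proposition \ref{Ext}, 3) it descends to a morphism
$f_{\bi,\bj}:G_{u,v,k}\to\cY$, which satisfies
\begin{equation}\label{char}
   f_{\bi,\bj}\circ\iota\gamma_\sigma\;=\;f\circ\gamma_\sigma
\end{equation}
for every shuffle $\sigma$. By parts 1) and 3) of Proposition \ref{Ext}, equation (\ref{char}) for a single
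$\sigma$ determines $f_{\bi,\bj}$.

Suppose that $\bi$, $\bj$ are subwords of $\bi'$, $\bj'$. Then $\gamma_\sigma$ arises from $\gamma_{\sigma'}$, for
a suitable shuffle $\sigma'$ of $(\bi',\bj')$, by putting some coordinates equal to $0$. So $f_{\bi',\bj'}$
satisfies (\ref{char}), and restricts to $f_{\bi,\bj}$. The pairs of words form a directed set, and the
corresponding $G_{u,v}$ exhaust $\bG$. We obtain a morphism $\bar f:\bG_k\to\cY$.

By (R1) and (R2), every element of $\Gamma(R)$ is a value of one of these $\gamma_\sigma$. Therefore
$\bar f\iota=f$. The extension $\bar f$ is unique, because the $f_{\bi,\bj}$ are.

\smallskip\noindent
b) Now take an arbitrary root datum, and mark the objects of the derived datum by a prime. The coroots give a
homomorphism $\nu:T'\to T$. The torus $T$ acts on $\Gamma'$ and $\fG'$ by the formulas (R2), fixing $T'$. The
presentations show that $\Gamma$ and $\fG$ are the quotients of $\Gamma'\rtimes T$ and $\fG'\rtimes T$ by the
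central subgroup of the elements $(t',\nu(t')^{-1})$. As functors of sets they are thus the quotients of
$\Gamma'\times T$ and $\fG'\times T$ by the action $(g,t)\mapsto(gt',\nu(t')^{-1}t)$ of $T'$.

Let $\bG$ be the quotient of $\bG'\times T$ by the same action, as a Zariski sheaf. This is the $T$-torsor over
$\Omega$ induced by $\bG'$, and 1) carries over to it. The morphisms from $\Gamma_k$ resp. $\bG_k$ to $\cY$ are
the $T'$-invariant morphisms from $(\Gamma'\times T)_k$ resp. $(\bG'\times T)_k$. Apply a) and Proposition
\ref{Prod} to $\Gamma'\times T$, and, for the invariance, to $\Gamma'\times T\times T'$. It follows that
$\iota:\Gamma\to\bG$ is an affine equivalence. Since $\iota$ factors through the surjection $\Gamma\to\fG$, both
maps in 2) are bijective.

\smallskip\noindent
c) The functor $\bG$ is itself admissible, which gives the uniqueness in 2). By Proposition \ref{Prod}, the
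multiplication and the inverse of $\Gamma$ extend uniquely to morphisms $\bG\times\bG\to\bG$ and $\bG\to\bG$. The
group axioms are equalities of morphisms from powers of $\bG$ to $\bG$. They hold because they hold on the powers
of $\Gamma$. For the same reason, the extension of a homomorphism $\Gamma_k\to\mathbf{H}$ to $\bG_k$ is a
homomorphism. This proves 3).
\End

\noindent{\bf Remark:}
For the derived datum and a field $K$ with $q$ elements, the group $\Gamma(K)$ depends only on the $a_{ij}$ modulo
$q-1$. If $n\geq2$, it therefore maps onto a Kac-Moody group with infinite Weyl group, and is infinite.

\begin{Cor}\label{Iso}
Take two root data with the same index set $I$, and mark the second by a tilde. Let $k$ be an $\F_p$-algebra and
let the $q_i$ be powers of $p$; or let $k$ be arbitrary and all $q_i=1$. Let $\tau:T\to\tilde T$ be a homomorphism
with $\tilde\al_i\circ\tau=q_i\al_i$ and $\tau\circ h_i=q_i\tilde h_i$. Then $\tau$ extends uniquely to a
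homomorphism $\bG_k\to\tilde\bG_k$ with $x_i(a)\mapsto\tilde x_i(a^{q_i})$ and $y_i(a)\mapsto\tilde y_i(a^{q_i})$.
\end{Cor}
\Proof
The map $a\mapsto a^{q_i}$ is a ring homomorphism on every $k$-algebra. So the images satisfy (R1)--(R4), and
Theorem \ref{Main}, 3) applies.
\End

\section{The representations of $\bG$}
A {\it representation} of a group functor on a $k$-module $M$ is an $R$-linear action on $M\otimes_kR$, natural in
the $k$-algebra $R$. No flatness or finiteness is assumed.

Call $M$ a {\it rank one system} if it is equipped with a grading $M=\bigoplus_{\la\in P}M_\la$ and with operators
$E_i^{(r)}$, $F_i^{(r)}$ of degrees $r\al_i$, $-r\al_i$ ($r\geq0$), subject to the following conditions. We have
$E_i^{(0)}=F_i^{(0)}=1$, every element is killed by almost all of the operators, and
\begin{align}
 &E_i^{(r)}E_i^{(s)}=\tbinom{r+s}{r}E_i^{(r+s)},\qquad F_i^{(r)}F_i^{(s)}=\tbinom{r+s}{r}F_i^{(r+s)},\label{I1}\\
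 &F_i^{(r)}E_j^{(s)}=E_j^{(s)}F_i^{(r)}\quad\mbox{ for } i\neq j,\label{I2}\\
 &F_i^{(r)}E_i^{(s)}=\sum_{l=0}^{\min(r,s)}\tbinom{r-s-\la(h_i)}{l}E_i^{(s-l)}F_i^{(r-l)}
   \quad\mbox{ on } M_\la\;.\label{I3}
\end{align}
Let $\dot U_\Q$ be the modified enveloping algebra of the Kac-Moody algebra of the root datum, with idempotents
$1_\la$, $\la\in P$. Its definition includes the Serre relations. Let $\dot U\subseteq\dot U_\Q$ be the $\Z$-span
of the elements $z1_\la$, where $z$ is a monomial in the divided powers of the $e_i$ and $f_i$. An {\it integrable
module} over $k$ is a $\dot U\otimes k$-module $M=\bigoplus1_\la M$ in which every element is killed by almost all
divided powers. Every integrable module is a rank one system.

\begin{Theorem}\label{Int}
For every ring $k$ the following structures on a $k$-module are equivalent, and have the same morphisms:
a representation of $\bG_k$, an integrable module, a rank one system.
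\end{Theorem}
\Proof
a) {\it Rank one systems are the representations of $\Gamma_k$.} A representation of $T_k$ is a $P$-grading. A
representation of the additive group has the form $x_i(a)=\sum a^rE_i^{(r)}$ resp. $y_i(a)=\sum a^rF_i^{(r)}$, the
sums being finite on every element and subject to (\ref{I1}). Relation (R2) prescribes the degrees, and (R3) is
(\ref{I2}). Applied to $m\in M_\la$, relation (R4) says that
\[ \sum_{r,s}a^rb^sF_i^{(r)}E_i^{(s)}m\;=\;\sum_{r,s}a^rb^s\,\delta^{\,r-s-\la(h_i)}E_i^{(s)}F_i^{(r)}m \]
holds in $M[a^{\pm1},b^{\pm1},\delta^{-1}]$, where $a,b$ are indeterminates and $\delta=1+ab$. Both sides lie in
$M[a,b,\delta^{-1}]$, which embeds into this module and into $M[[a,b]]$. Comparing coefficients, we see that the
identity is equivalent to (\ref{I3}).

\smallskip\noindent
b) {\it Representations of $\Gamma_k$ extend uniquely to $\bG_k$.} For $m\in M$ the orbit map
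$\Gamma_k\to\underline M$ extends uniquely to $\bG_k$, by Theorem \ref{Main}. By uniqueness the extension is
$k$-linear in $m$. So every $g\in\bG(R)$ acts $R$-linearly on $M\otimes_kR$. The morphisms $(g,g')\mapsto(gg')m$
and $(g,g')\mapsto g(g'm)$ agree on $\Gamma_k\times\Gamma_k$, hence everywhere by Proposition \ref{Prod}. In the
same way a $\Gamma_k$-linear map is $\bG_k$-linear.

\smallskip\noindent
c) {\it A rank one system $M$ is an integrable module.} Let $z$ be an integral linear combination of monomials
with $z1_\la=0$ in $\dot U$. We have to show that $zm=0$ for $m\in M_\la$. By the triangular decomposition, the
equation $z1_\la=0$ depends only on $A$ and on the integers $\la(h_i)$. So we may pass to the derived datum.

A monomial, with exponents $r_1,\ldots,r_l$, determines a sequence $\sigma$ of letters $x_i$, $y_i$. Choose $u,v$
such that $\iota\gamma_\sigma$ maps to $G_{u,v}$ for all monomials of $z$. Attach to each monomial the linear form
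on $\Z[G_{u,v}]$ which takes the coefficient of $a_1^{r_1}\cdots a_l^{r_l}\la(t)$ in $f\circ\iota\gamma_\sigma$.
By linearity we get a form $\partial_z:\Z[G_{u,v}]\to\Z$.

On a matrix coefficient $g\mapsto\phi(gw)$ of an integrable module over $\Q$, this form has the value
$\phi(z1_\la w)=0$. By Proposition \ref{Guv}, 3) it follows that $\partial_z=0$. By a) and b), the orbit map of
$m$ restricts to an element of $M\otimes_\Z\Z[G_{u,v}]$. Its image under $\mathrm{id}\otimes\partial_z$ is $zm$.
Hence $zm=0$.
\End

\section{The weakly regular functions}
In the last two sections we use the derived datum, as Kac and Peterson do. Let $K$ be an infinite field. Put
$G:=\fG(K)=\bG(K)$ and $K[\bG]:=\varprojlim K[G_{u,v}]$. The $K$-points of a chart have dense image in
$G_{u,v,K}$. So $K[\bG]$ is an algebra of functions on $G$.

\begin{Prop}\label{Points}
Let $f:\Gamma(K)\to K$ be a function such that every $f\circ\gamma_\sigma$ is a regular function on the variety
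$C_\sigma(K)$. Then $f$ is the pullback of a unique element of $K[\bG]$. In particular, for every generalized
Cartan matrix, $K[\bG]$ is the algebra of weakly regular functions on $G$.
\end{Prop}
\Proof
Take a sequence of letters $x_i$, $y_i$, $T$. By (R2), the value of $f$ on the corresponding product is a regular
function of the parameters. It can therefore be evaluated on parameters in any $K$-algebra $R$.

The result depends only on the product in $\Gamma(R)$. To see this, note that two words with the same product
are connected by steps of the following kinds: applying one of (R1)--(R4), multiplying in $T(R)$, and inserting or
deleting $x_i(0)$, $y_i(0)$ or $1\in T(R)$. The invariance under each step is an identity between regular
functions on an open subset of an affine space. It holds on $K$-points, and $K$ is infinite, so it holds on
$R$-points. We get a morphism $\Gamma_K\to\A^1_K$, and Theorem \ref{Main} applies.

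A weakly regular function satisfies the hypothesis, because (\ref{ni}) expresses $h_i(t)$ as a product of root
elements whose parameters are Laurent polynomials in $t$. Conversely, a product of root groups maps to $\bG_K$ by
a morphism. So the elements of $K[\bG]$ are weakly regular.
\End

Now let $A$ be symmetrizable and $K=\F$, and extend the scalars of $\g$ and of its modules to $\F$. Put
\[ \V:=\bigoplus_{i\in I}\big(L(\La_i)\oplus L^-(\La_i)\big)\;,\qquad
   \kappa:\;\bG_\F\to\V\;,\quad(c,c',\xi)\mapsto(\xi_i,\xi'_i)_{i\in I}\;. \]
Write $v_0:=\kappa(1)$, so that $\kappa(g)=gv_0$ for $g\in G$. A function on $\V$ is called regular if it is
polynomial on every finite dimensional subspace. The algebra $\F[G]_r$ consists of the restrictions of these
functions to $G\cong Gv_0$.

Regard $L(\La_i+\La_j)$ as a submodule of $L(\La_i)\otimes L(\La_j)$. Let $\cQ\subseteq\V$ be the closed
subfunctor defined by
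\begin{equation}\label{quad}
 \xi_i\otimes\xi_j\in L(\La_i+\La_j),\qquad \xi'_i\otimes\xi'_j\in L^-(\La_i+\La_j),\qquad\kB{\xi_i}{\xi_i'}=1\;.
\end{equation}
It is stable under $\Gamma_\F$. By \cite{KP}, Theorem 2, we have $\cQ(\F')=\fG(\F')v_0$ for every field
$\F'\supseteq\F$. To extend functions from $G$ to $\V$ we need the scheme theoretic form of this statement.

\begin{Prop}\label{Emb}
The map $\kappa$ is a closed immersion of every $G_{u,v,\F}$ into $\cQ$. For every finite dimensional subspace
$\V_0\subseteq\V$, the scheme $\cQ\cap\V_0$ is contained in some $\kappa(G_{u,v,\F})$.
\end{Prop}
\Proof
a) We have $L(\rho)\subseteq\bigotimes L(\La_i)$. So by (S2) the map $(\ell_i)_i$ is a closed immersion on
$X_{u,\F}$, and likewise on $X^-_{v,\F}$. On the closed subfunctor of $\V$ given by $\kB{\xi_i}{\xi'_i}=1$, all
$\xi_i$ and $\xi_i'$ generate lines. Inside it, $\kappa$ identifies $G_{u,v,\F}$ with the locus where these lines
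lie in $X_u$ and $X^-_v$. This locus is closed. It is contained in $\cQ$, because it is reduced and its geometric
points lie in $\cQ$.

\smallskip\noindent
b) {\it The tangent space of $\cQ$ at $v_0$ is contained in $\g v_0$.} The linearized equations (\ref{quad}) are
homogeneous for the grading by the root lattice, where the $v_i$ have degree $0$. So it suffices to consider
homogeneous tangent vectors $(\eta_i,\eta_i')$. In degree $0$ we have $\eta_i=r_iv_i$ and $\eta'_i=-r_iv_i$, and
the vector is $(\sum r_ih_i)v_0$.

In a negative degree $-\beta$ we have $\eta'_i=0$, and $\eta_i\otimes v_j+v_i\otimes\eta_j$ lies in
$L(\La_i+\La_j)$. The Casimir tensor of the invariant form acts on this submodule by the scalar $(\La_i|\La_j)$,
compare \cite{K}, Chapter 2. Take the component in $L(\La_i)\otimes v_j$ of this equation. With dual bases
$u_m$ of $\g_{\beta}$ and $u^m$ of $\g_{-\beta}$ it reads
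\[ (\beta|\La_j)\,\eta_i\;=\;\sum_m\kB{u_m\eta_j}{v_j}\;u^mv_i\;. \]
Fix $j$ with $(\beta|\La_j)\neq0$. Then there is one element $z\in\g_{-\beta}$ with $\eta_i=zv_i$ for all $i$, and
the tangent vector is $zv_0$. Positive degrees are symmetric.

\smallskip\noindent
c) {\it For an Artinian local $\F$-algebra $(R,\mathfrak m)$ we have $\cQ(R)=\Gamma(R)v_0$.} The span of the
elements $\mathrm{Ad}(g)e_i$, $g\in G$, $i\in I$, is an ideal containing the $e_i$. So it is all of $\g$.

Let $z\in\cQ(R)$. The map $\Gamma(R)\to\Gamma(R/\mathfrak m)$ is surjective. By the statement for fields, we may
translate $z$ so that $z\equiv v_0$ modulo $\mathfrak m$. Suppose that $z\equiv v_0$ modulo $\mathfrak m^l$ for some
$l\geq1$. By b), the class of $z-v_0$ lies in $\g v_0\otimes_\F\mathfrak m^l/\mathfrak m^{l+1}$. Translating by a
product of elements $gx_i(\varepsilon)g^{-1}$, with $g\in G$ and $\varepsilon\in\mathfrak m^l$, we achieve
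$z\equiv v_0$ modulo $\mathfrak m^{l+1}$. After finitely many steps $z=v_0$.

\smallskip\noindent
d) By primary decomposition, the Noetherian ring $\F[\cQ\cap\V_0]$ embeds into a finite product of Artinian local
rings. By c), the corresponding points of $\cQ$ all lie in one $\kappa(G_{u,v,\F})$. The equations of this closed
subscheme vanish in the product, hence in $\F[\cQ\cap\V_0]$.
\End

\begin{Theorem}\label{WR}
Every weakly regular function on $G$ is regular. More precisely,
\[ \F[G]_{w.r.}\;=\;\F[G]_r\;=\;\F[\bG]\;. \]
\end{Theorem}
\Proof
A product of root groups maps polynomially into a finite dimensional subspace of $\V$. So regular functions are
weakly regular. By Proposition \ref{Points} it remains to extend $f\in\F[\bG]$ to $\V$.

Write $\V$ as the union of an increasing sequence of finite dimensional subspaces $\V_m$. By Proposition
\ref{Emb}, $f$ induces compatible functions $f_m$ on the schemes $\cQ\cap\V_m$. Suppose that $p_m$ is a polynomial
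on $\V_m$ extending $f_m$. The closed subschemes $\V_m$ and $\cQ\cap\V_{m+1}$ of $\V_{m+1}$ have the scheme
theoretic intersection $\cQ\cap\V_m$, on which $p_m$ and $f_{m+1}$ agree. So these two functions have a common
polynomial extension $p_{m+1}$ to $\V_{m+1}$. The $p_m$ define a regular function on $\V$ which extends $f$.
\End

\noindent{\bf Remark:}
The analogous statement for the subgroup $U^+$ generated by the positive root groups is false. In type
$A_1^{(1)}$ this group is the free product of the upper unipotent matrices over $\F[t]$ and the lower unipotent
matrices over $t\F[t]$. Let $\chi:U^+\to\F$ be the homomorphism which takes the coefficient of $t$ on the first
factor and is trivial on the second. It is polynomial on all products of positive root groups, and it vanishes on
all products of the two simple root groups. If it extended to a regular function on $\V$, its derivatives along
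all monomials in $e_1,e_2$ would vanish at $1$. But its derivative along one positive root vector is $1$.

\section{The factorization of the regular functions}
Let $A$ be arbitrary again, and let $K$ be an infinite field. Call a finite or countable product of elements of
$K[\bG]$ {\it locally finite} if on every $G_{u,v}$ almost all factors are equal to $1$. Such a product defines an
element of $K[\bG]$.

Let $\phi_i:\SL_2(K)\to G$ be the standard homomorphisms. They are given by morphisms, as one sees on the big cell
of $\SL_2$ and on its translates. Let $i_1,i_2,\ldots$ be the periodic sequence $1,\ldots,n,1,\ldots,n,\ldots$.
Put $S_m:=(\SL_2)^m$, embedded into $S_{m+1}$ by adding the entry $1$, and $S:=\bigcup S_m(K)$. Define
\[ \mu:\;S\to G\;,\quad(g_1,g_2,\ldots)\mapsto\phi_{i_1}(g_1)\phi_{i_2}(g_2)\cdots\;,\qquad
   \cP:=\varprojlim K[S_m]\;. \]
Every $K[S_m]$ is a unique factorization domain with unit group $K^\times$. So $\cP$ is a domain with unit group
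$K^\times$. The map $\mu$ is surjective, and we regard $K[\bG]$ as a subalgebra of $\cP$ by means of $\mu^*$.

\begin{Prop}\label{Closed}
If $p\in\cP$ divides a nonzero element $f\in K[\bG]$, then $p\in K[\bG]$.
\end{Prop}
\Proof
We use the following observation. Let $Y$ be a product of copies of $\SL_2$ and $\A^1$. Let
$\psi:Y\times\A^1\to S_m$ be a morphism such that $\mu\psi(y,t)$ does not depend on $t$. Then $p\psi(y,t)$ does
not depend on $t$ either. Indeed, by appending enough free entries at the end and enlarging $Y$ accordingly, we
may assume that $f\psi\neq0$. Then $p\psi$ divides a nonzero element of $K[Y]$ in $K[Y][t]$. If $\A^1$ is replaced
by $\mathbb{G}_m$, the same argument gives $p\psi(y,t)=t^e\,p\psi(y,1)$ for some $e\in\Z$.

\smallskip\noindent
a) Take two positions with the same index $i$, and let all entries between them be $1$. The substitution
$(g,g')\mapsto(gh^{-1},hg')$ in these positions preserves $\mu$. By the observation it preserves $p$ when $h$ runs
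through a root group of $\SL_2$, hence for all $h\in\SL_2(K)$. These substitutions allow us to merge neighbouring
nontrivial entries with the same index, and to shift entries to the left. So $p$ factors through the free product
$\Phi$ of $n$ copies of $\SL_2(K)$. Write $g^{[i]}$ for $g$ in the $i$-th copy, and keep the notation $x_i,y_i,h_i$
in $\Phi$.

\smallskip\noindent
b) Let $w,w'\in\Phi$. Apply the observation to the family $w\,x_j(t)\,y_i(a)\,x_j(b-t)\,w'$, where $i\neq j$. It
shows that $p$ does not change when (R3) is applied inside a word.

\smallskip\noindent
c) Let $\theta_t$ be the conjugation of $\SL_2$ by the diagonal matrix with entries $t^{-a_{ij}},1$. Consider the
family
\[ w\;h_i(t)\,(\theta_tg)^{[j]}\,h_i(t)^{-1}\,w'\;,\qquad g\in\SL_2,\;t\in\mathbb{G}_m\;. \]
Its image in $G$ does not depend on $t$. Append so many free entries that $f$ does not vanish identically on the
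part $g=1$. By the observation, $p$ depends on $t$ through a factor $t^e$. On the part $g=1$ the function $p$ is
nonzero, and it is independent of $t$ by a). Hence $e=0$.

\smallskip\noindent
d) Thus $p$ factors through the quotient $\bar\Phi$ of $\Phi$ by the relations considered in b) and c). In
$\bar\Phi$ the elements $h_i(t)$ commute, and (R1)--(R4) hold. So $\Gamma(K)\to G$ factors through a surjection
$\Gamma(K)\to\bar\Phi$. The pullback of $p$ to $\Gamma(K)$ satisfies the hypothesis of Proposition \ref{Points}.
Therefore $p\in K[\bG]$.
\End

\begin{Theorem}\label{Fact}
1) The algebra $K[\bG]$ is a domain with unit group $K^\times$, in which any two elements have a greatest common
divisor. In particular its irreducible elements are prime.\\
2) Every nonzero element is a scalar multiple of a locally finite product of primes. The factors are unique up to
order and scalars.\\
3) The algebra $K[\bG]$ is a unique factorization domain if and only if $A$ is of finite type.
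\end{Theorem}
\Proof
By Proposition \ref{Closed}, divisors of nonzero elements can be computed in $\cP$. Write $f_m$ for the
restriction of $f\in\cP$ to $S_m$. Every $\mu(S_m)$ lies in some $G_{u,v}$, and the image of a chart of $G_{u,v}$,
which is dense, lies in some $\mu(S_m)$. So local finiteness can be tested on the $S_m$.

After a translation by an element of $G$ and a scaling, finitely many given nonzero functions take the value $1$
at $1$. We normalize their divisors in the same way. Then each $f_m$ has only finitely many divisors. Moreover $p$
divides $f$ if and only if $p_m$ divides $f_m$ for all $m$, since the quotients are automatically compatible.

\smallskip\noindent
1) Let $f,f'$ be normalized, and let $d^{(l)}$ be the greatest common divisor of $f_l$ and $f'_l$. For fixed $m$,
the restrictions of $d^{(l)}$, $l\geq m$, to $S_m$ decrease with respect to divisibility. So they become constant,
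with value $d_m$ say. The $d_m$ are compatible and define a common divisor $d$. Every common divisor $p$ satisfies
$p_l\mid d^{(l)}$ for all $l$, hence $p\mid d$.

\smallskip\noindent
2) Suppose $f_m\neq1$, and consider the divisors $p$ of $f$ with $p_m\neq1$. A chain of these, decreasing for
divisibility, becomes constant on every $S_l$. So it has a lower bound of the same kind. By Zorn's lemma there is a
minimal such $p$. If $p=p'p''$, then one factor is different from $1$ on $S_m$, and so equals $p$. Thus $p$ is
irreducible.

Dividing by finitely many primes of this kind, we make the quotient equal to $1$ on $S_1$. We then do the same for
$S_2$, and so on. Once the quotient is $1$ on $S_m$, so are all its divisors. Hence the primes removed form a
locally finite product, and its value is $f$.

For uniqueness, let $p$ be a prime, and choose $m$ such that $p_m$ is not constant. In a locally finite
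factorization of $f$, all but finitely many factors are $1$ on $S_m$, and their product is not divisible by $p$. So
the number of factors associated with $p$ is the largest $e$ with $p^e\mid f$.

\smallskip\noindent
3) If $\We$ is finite, then $\bG$ is one of the $G_{u,v}$, and the products in 2) are finite. If $\We$ is infinite,
choose a strictly increasing cofinal sequence $u_1<u_2<\cdots$. The dimensions of the $G_{u_m,u_m}$ increase, and
the restriction maps between their coordinate rings are surjective. So there are nonzero $f^{(m)}\in K[\bG]$
vanishing on $G_{u_m,u_m}$. The locally finite product $\prod_m(1+f^{(m)})$ is nonzero, and it is divisible by
products of arbitrarily many non-units. This is impossible in a unique factorization domain.
\End

\end{document}
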